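\documentclass[aps,pre,preprint,amsfonts,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}{\par\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Chaos at arbitrarily weak nonlinearity in Bose-Hubbard chains of five or more sites}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of short Bose-Hubbard chains find semiclassical chaos at intermediate collisional nonlinearity. We prove that every open chain of $M\ge5$ sites is chaotic at all sufficiently weak nonzero nonlinearities. For $N$ atoms with interaction strength $\chi$, the topological entropy lies between $c|\chi|N/(M+1)$ and $2|\chi|N$, where $c>0$ is an absolute constant. On the chaotic set, at least $M-4$ finite-time Lyapunov exponents ($M-5$ for even $M$) eventually stay above the same lower bound. Five sites is the exact threshold for entropy of this order: in the trimer and quatramer the entropy is $o(|\chi|N)$ as the nonlinearity vanishes. The chaos is produced by resonant collisions between pairs of modes with opposite frequencies, and the results hold for the full semiclassical equations and for all times.
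\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bosonic atoms held in the wells of an optical lattice are described by the Bose-Hubbard model~\cite{Jaksch}, whose semiclassical limit is a discrete nonlinear Schr\"odinger equation. For a given number of wells $M$, this equation has one parameter, the ratio $N\chi/J$ of the collisional to the tunnelling energy. It is linear when the ratio vanishes, and a basic question is how much chaos survives close to that limit. Kidd, Olsen and Corney~\cite{Kidd} compared finite-time Lyapunov exponents (FTLEs) with stroboscopic sections for the open trimer and quatramer. They found chaos at intermediate nonlinearity, and proposed the FTLEs as the diagnostic for longer chains.

In this work we prove that all longer chains are chaotic, and that intermediate nonlinearity is not needed. For each $M\ge5$ and every sufficiently small nonzero $N\chi/J$, we construct an invariant set whose entropy and leading FTLEs are of first order in the interaction. This is the largest order possible. We also prove that the trimer and quatramer have no entropy at this order, so they are not representative of longer chains in the weakly interacting regime.

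Most previous evidence for chaos in these systems is numerical. It includes detailed studies of the trimer~\cite{Nakerst} and of longer chains and rings~\cite{Markovic,Kolovsky,Rajat}, and a reported threshold nonlinearity below which sampled trajectories appear regular~\cite{Cassidy}. Homoclinic chaos has been proved for a trimer whose third site is weakly coupled to the other two~\cite{Hennig}, an assumption that excludes the uniform chain. At weak nonlinearity, normal forms have been derived for small chains~\cite{Itin,Goodman}, and that of the trimer is integrable. Resonances similar to those used here occur in periodic Fermi-Pasta-Ulam-Tsingou chains, where the quartic normal form is again integrable~\cite{Pistone}. The closest rigorous work that we know of is by Giuliani \emph{et al.}~\cite{Giuliani}. They constructed horseshoes in the resonant normal forms of several wave equations, and transferred them to the full equations for long but finite times.

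Positive entropy requires control for infinite times. This does not follow from the stability of horseshoes, because the normal form has extra conserved quantities which can drift in the full system. We control the drift by choosing itineraries along which the action is convex, and then minimising it. The minimisation uses ideas of Bernstein and Katok~\cite{BK} and of Aubry and Abramovici~\cite{Aubry}. The itineraries come from the method of Turaev and Shilnikov for following chains of saddle connections~\cite{TS}, in the form with equal eigenvalues due to Bolotin, MacKay and Negrini~\cite{BM,BN}.

\section{Bose-Hubbard model}
\label{sec:BH}

The semiclassical amplitudes of an open chain obey
\begin{equation}
 \frac{d\alpha_j}{dt}=-2i\chi|\alpha_j|^2\alpha_j+iJ(\alpha_{j-1}+\alpha_{j+1}),\qquad j=1,\dots,M,
 \label{eq:ODE}
\end{equation}
with $\alpha_0=\alpha_{M+1}=0$. Here $\chi$ is the interaction strength, $J\ne0$ is the tunnelling rate, and $N=\sum_j|\alpha_j|^2$ is conserved. The substitution $\alpha_j\to(-1)^j\alpha_j$ reverses the sign of $J$, and $\alpha_j\to(-1)^j\alpha_j^*$ reverses that of $\chi$. We may therefore take $J>0$ and $\chi<0$.

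Put $L=M+1$ and $\alpha_j=\sqrt N\psi_j$, and measure time in units of $L/(|\chi|N)$. Then $i\dot\psi_j=\partial H/\partial\psi_j^*$, with
\begin{equation}
 H=\frac{H_2}{\eps}-L\sum_j|\psi_j|^4,\qquad
 H_2=-\sum_j(\psi_j^*\psi_{j+1}+\mathrm{c.c.}),\qquad
 \eps=\frac{|\chi|N}{LJ}.
 \label{eq:H}
\end{equation}
After removal of the global phase, the phase space is the compact manifold $\mathbb{CP}^{M-1}$. The standing waves diagonalise $H_2$:
\begin{equation}
 \psi_j=\sqrt{\frac2L}\sum_{k=1}^Mb_k\sin\frac{\pi jk}{L},\qquad
 H_2=\sum_{k=1}^M\omega_k|b_k|^2,\qquad \omega_k=-2\cos\frac{\pi k}{L}.
\end{equation}

\section{Resonant pairs and their symmetry group}
\label{sec:pairs}

We first average the interaction over the linear motion. Extend $\psi$ to an odd function on a ring of $2L$ sites. Its normalised Fourier coefficients are $c_{\pm k}=\mp ib_k$, with $c_0=c_L=0$, and
\begin{equation}
 L\sum_{j=1}^M|\psi_j|^4=\frac14\sum_{k_1+k_2\equiv k_3+k_4}c_{k_1}c_{k_2}c_{k_3}^*c_{k_4}^*,
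\end{equation}
with indices modulo $2L$. We have
\[
 \omega_{k_1}+\omega_{k_2}=-4\cos\frac{\pi(k_1+k_2)}{2L}\cos\frac{\pi(k_1-k_2)}{2L}.
\]
A term is therefore resonant exactly when $\{k_1,k_2\}=\{k_3,k_4\}$ or $k_1+k_2\equiv L$. Terms of the first kind sum to $2-\frac12\sum_k|b_k|^4$. Those of the second kind sum to $|\Delta|^2$, where $\Delta=\sum_{k=1}^Mb_kb_{L-k}$. Those of both kinds sum to $\sum_k|b_kb_{L-k}|^2-\frac12|b_{L/2}|^4$, where the last term is present only for odd $M$.

The modes thus fall into pairs $(b_k,b_{L-k})$ of opposite frequency, together with one unpaired mode when $M$ is odd. For each pair we define
\begin{equation}
 z_k=\frac{b_k+b_{L-k}}{\sqrt2},\qquad w_k=\frac{b_k-b_{L-k}}{i\sqrt2},\qquad
 s_k=|z_k|^2+|w_k|^2,\qquad m_k=|b_k|^2-|b_{L-k}|^2 .
\end{equation}
For the unpaired mode we put $z=b_{L/2}$, $s=|z|^2$ and $w=m=0$. We call each pair, and the unpaired mode, a \emph{channel}. Up to a constant, the average of the interaction term in Eq.~\eqref{eq:H} is
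\begin{equation}
 K=\sum_k\left(g_ks_k^2-\tfrac14m_k^2\right)-|\Delta|^2,\qquad
 \Delta=\sum_k(z_k^2+w_k^2),\qquad\sum_ks_k=1 .
 \label{eq:K}
\end{equation}
These sums run over channels, with $g_k=3/4$ for a pair and $g_k=1$ for the unpaired mode.

Each $m_k$ generates a real rotation of $(z_k,w_k)$, which preserves $K$. Together these rotations form a torus group $\mathbb T$. Since $H_2=\sum_k\omega_km_k$, summed over pairs, the linear motion is a rotation in $\mathbb T$.

The nonresonant part of the interaction is the Poisson bracket of $H_2$ with a phase-invariant quartic polynomial. The flow of that polynomial over a time $\pm\eps$ is a canonical transformation, $O(\eps)$-close to the identity. Up to a constant, it brings the Hamiltonian to the form
\begin{equation}
 H=H_2/\eps+K+\eps R,
 \label{eq:NF}
\end{equation}
where $R$ and each of its derivatives are bounded uniformly in $\eps$. In general $R$ is not invariant under $\mathbb T$. Passing to the rotating frame factorises the flow of $H$ as
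\begin{equation}
 \Phi_H^t=\Omega(t/\eps)\circ\Psi^t,\qquad \Psi^t=\Phi_K^t+O(\eps).
 \label{eq:avg}
\end{equation}
Here $\Omega(t)\in\mathbb T$ is the flow of $H_2$, and $\Psi^t$ is generated by $K+\eps R\circ\Omega(t/\eps)$. The estimate holds for bounded $t$, together with any fixed number of phase-space derivatives.

\section{Signatures of chaos}
\label{sec:signatures}

Let $\sigma_1(t)\ge\sigma_2(t)\ge\cdots$ be the singular values of the real Jacobian $\partial\alpha(t)/\partial\alpha(0)$ of Eq.~\eqref{eq:ODE}. The FTLEs are
\begin{equation}
 \lambda_i(t)=t^{-1}\ln\sigma_i(t).
\end{equation}
Thus $\lambda_1$ is the exponent of Ref.~\cite{Kidd}, maximised over the direction of the perturbation.

A positive exponent on one trajectory does not establish chaos, as an unstable stationary state of the integrable dimer shows. We therefore also use the topological entropy. Let $\mathcal N(r,t)$ be the largest number of trajectories with the given $N$, any two of which are more than $r$ apart at some time in $[0,t]$. The entropy is
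\begin{equation}
 h=\lim_{r\to0}\limsup_{t\to\infty}t^{-1}\ln\mathcal N(r,t).
\end{equation}
We call the dynamics chaotic if $h>0$.

We use four standard properties of $h$.
\begin{enumerate}
\item It is the supremum of the entropies of the ergodic measures, each of which is at most the sum of the positive Lyapunov exponents of that measure~\cite{Ruelle}.
\item It is upper semicontinuous on the $C^\infty$ maps of a compact manifold~\cite{Yomdin}.
\item It is unchanged on passing to the quotient by a smooth torus action that commutes with the dynamics, since the fibres carry no entropy~\cite{Bowen}.
\item It vanishes for continuous flows on compact surfaces~\cite{Young}.
\end{enumerate}

\section{Results and discussion}
\label{sec:results}

We state the results in the original time units of Eq.~\eqref{eq:ODE}.

\begin{theorem}
\label{th:main}
There is an absolute constant $c>0$ with the following property. For each $M\ge5$ there are $\Lambda_M,t_M>0$ such that, whenever $0<|N\chi/J|<\Lambda_M$, Eq.~\eqref{eq:ODE} has a compact invariant set $\mathcal X$ in a single energy surface on which:
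\begin{enumerate}
\item[(a)] the topological entropy is at least $c|\chi|N/(M+1)$;
\item[(b)] every initial condition has $\lambda_i(t)\ge c|\chi|N/(M+1)$ for all $t\ge t_M/(|\chi|N)$. This holds for $i\le M-4$ if $M$ is odd, and for $i\le M-5$ if $M$ is even.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{th:upper}
For all parameters, $h\le2|\chi|N$. For $M=3$ and $M=4$, $h/(|\chi|N)\to0$ as $N\chi/J\to0$.
\end{theorem}

Theorem~\ref{th:upper} is proved in Sec.~\ref{sec:short}. For Theorem~\ref{th:main}, we find explicit saddle connections of $K$ (Sec.~\ref{sec:conn}) and trajectories that follow chains of them (Sec.~\ref{sec:chains}). We then select chains with a convex action (Sec.~\ref{sec:twist}) and restore the term $\eps R$ (Sec.~\ref{sec:full}).

\subsection{The open trimer and quatramer}
\label{sec:short}

In the linearisation of Eq.~\eqref{eq:ODE}, the symmetric part of the generator is $\delta\alpha_j\mapsto-2i\chi\alpha_j^2\,\delta\alpha_j^*$. Its eigenvalues are $\pm2|\chi||\alpha_j|^2$. Tangent volumes of any dimension therefore grow at a rate of at most $2|\chi|N$, and property 1 gives $h\le2|\chi|N$.

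For $M=3$ and $4$ there are only two channels. Fix the $m_k$, and divide by $\mathbb T$ and the global phase. What remains is one population, which ranges over an interval, and the relative phase of the two terms in $\Delta$. This phase is undefined at both ends of the interval, so the reduced space is a two-sphere or a point. By properties 1, 3 and 4, the map $\Gamma\circ\Phi_K^1$ has zero entropy for every $\Gamma\in\mathbb T$.

Any sequence $\eps\to0$ has a subsequence along which $\Omega(1/\eps)$ converges in $\mathbb T$. By Eq.~\eqref{eq:avg}, $\Phi_H^1$ then converges in $C^\infty$ to a map of the form $\Gamma\circ\Phi^1_K$. Property 2 shows that its entropy tends to zero. Restoring the unit of time proves Theorem~\ref{th:upper}.

\subsection{Connections between saddles}
\label{sec:conn}

From now on $M\ge5$, so there are at least three channels. We renumber them so that channels 1 and 2 are pairs, and channel 3 is the unpaired mode if $M$ is odd. Write $g=g_3$, which is $1$ for odd $M$ and $3/4$ for even $M$.

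The subspace on which all $w_k$ vanish is invariant under the flow of $K$. On it, $K$ is an all-to-all analogue of the resonant model of Colliander \emph{et al.}~\cite{CKSTT}. In this subsection and the next we keep the amplitudes $z_1,z_2,z_3$ and one auxiliary amplitude $z_4$, with $g_4=3/4$. Our trajectories will have $z_4=0$, and the linearisation in $z_4$ will describe any further pairs. This four-channel system depends only on the parity of $M$.

Where $\Delta\neq0$, we choose the global phase to make $\Delta>0$. This fixes $z$ up to an overall sign. The equations of motion become
\begin{equation}
 i\dot z_k=(2g_ks_k+\nu)z_k-2\Delta z_k^*,\qquad
 \nu=2-\frac2\Delta\sum_kg_ks_k\Re z_k^2,
 \label{eq:z}
\end{equation}
where $\nu$ is determined by the condition $\Im\dot\Delta=0$. With $z_k=x_k+iy_k$, they read
\begin{equation}
 \dot x_k=A_ky_k,\qquad \dot y_k=B_kx_k,\qquad
 A_k=2\Delta+\nu+2g_ks_k,\qquad B_k=4\Delta-A_k .
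 \label{eq:xy}
\end{equation}

Let $e_k$ be the state with $z_k=1$. We call $\pm e_3$ \emph{poles}, and for even $M$ we also call $\pm e_1$ and $\pm e_2$ poles. They are equilibria with energy $E_*=g-1$. At a pole, every other channel has $A_k=4-2g$ and $B_k=2g$. The pole is therefore a saddle whose only eigenvalues are $\pm\gamma$, with $\gamma^2=4g(2-g)$. The quadratic part of $K$ there is
\begin{equation}
 K_2=(4-2g)|y|^2-2g|x|^2 ,
 \label{eq:K2}
\end{equation}
where $x$ and $y$ are the vectors formed from the other channels.

We use two kinds of invariant subspace, each containing $z_3$ and one further amplitude $f$:
\begin{itemize}
\item \emph{Axial}: one of $z_1,z_2$ equals $f$ and the other vanishes. We set $g'=3/4$.
\item \emph{Diagonal}: $z_1=\pm z_2=f/\sqrt2$. We set $g'=3/8$.
\end{itemize}
With $r=|f|^2$, the energy is $K=g(1-r)^2+g'r^2-\Delta^2$, and $|\Delta-f^2|=1-r$. On the level $K=E_*$ these relations give
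\begin{equation}
 \Delta^2=1-2gr+(g+g')r^2,\qquad
 2\Delta\Re f^2=\Delta^2+2r-1=2(1-g)r+(g+g')r^2 .
 \label{eq:Delta}
\end{equation}
Equation~\eqref{eq:z} gives $\dot r=4\Delta\Im f^2$. Hence $(\dot r/r)^2$ is a quadratic $a_0-a_1r+a_2r^2$, which is listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{The four types of connection. The last column is the lower bound on $\Delta^2$ given by Eq.~\eqref{eq:Delta}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
$M$ & type & $(\dot r/r)^2$ & $\sup r$ & $\Delta^2\ge$\\
\hline
odd & axial & $(4-\frac92r)(4-\frac72r)$ & $8/9$ & $3/7$\\
odd & diagonal & $(4-\frac{21}4r)(4-\frac{11}4r)$ & $16/21$ & $3/11$\\
even & axial & $15(1-r)^2$ & $1$ & $5/8$\\
even & diagonal & $\frac3{16}(20-23r)(4-3r)$ & $20/23$ & $1/2$
\end{tabular}
\end{ruledtabular}
\end{table}

In three of the cases, $r$ rises from zero to a simple turning point and returns, so the trajectory joins poles of channel 3. In the even axial case it joins a pole of channel 3 to one of channel 1 or 2. We call these trajectories \emph{connections}, together with their images under sign changes of the $z_k$. For even $M$ we also include their images under permutations of channels 1, 2 and 3.

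By Eq.~\eqref{eq:Delta}, $\Re f^2>0$, so \emph{$\Re f$ keeps its sign along each connection}. In the even axial case the same holds for $x_3$, by symmetry.

\begin{lemma}
\label{lem:conn}
Along each connection, the stable and unstable manifolds of its end points meet transversally within the energy level. On each axial connection, including its end points, every empty channel has $A_k>0$ and $B_k>0$.
\end{lemma}

\begin{pf}
Transversality means that the only solutions of the linearised equations that decay at both ends are multiples of the velocity. This is clear within the invariant subspace, which has one degree of freedom. The normal variations $\zeta$ decouple, and leave $\Delta$ and $\nu$ unchanged to first order. For an empty channel and for the antisymmetric variation about a diagonal connection, they obey respectively
\begin{equation}
 i\dot\zeta=\nu\zeta-2\Delta\zeta^*,\qquad
 i\dot\zeta=\nu\zeta-2\Delta\zeta^*+\tfrac34(2r\zeta+f^2\zeta^*).
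\end{equation}
The amplitude $f$ itself obeys $i\dot f=(\nu+2g'r)f-2\Delta f^*$. Write $\zeta=f(u+iv/r)$ with $u$ and $v$ real, and put
\[
 P=4\Delta\Re f^2/r^2=4(1-g)/r+2(g+g').
\]
A solution that decays at both ends is $O(e^{-\gamma|t|})$, and so is $O(|f|)$. Hence $u$ is bounded and $v\to0$ at both ends.

For an empty channel, substitution gives
\begin{equation}
 \dot u=(P-2g')v,\qquad \dot v=2g'r^2u .
\end{equation}
Both coefficients are positive, so $uv$ is strictly increasing unless $\zeta=0$. Since $uv$ vanishes at both ends, $\zeta=0$.

For the antisymmetric variation, substitution gives
\begin{equation}
 \dot u=Pv,\qquad\dot v=-\tfrac32r^2u .
\end{equation}
Thus $v=O(r^2)$, and both $U=v/r^2$ and $\dot U=-\frac32u-2U\dot r/r$ are bounded. Eliminating $u$, and using $2\,d(\dot r/r)/dt=-a_1r+2a_2r^2$, we find
\begin{equation}
 \frac{d}{dt}(r^2\dot U)=r^2DU,\qquad
 D=r\left[a_1-6(1-g)-(2a_2+3g+3g')r\right].
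\end{equation}
For odd $M$, $D=r(32-33r)$, and for even $M$, $D=r(27-\frac{117}4r)$. Both are positive over the ranges in Table~\ref{tab}. Multiplying by $U$ and integrating gives $\int r^2(\dot U^2+DU^2)\,dt=0$, so again $\zeta=0$.

For the last claim we show that $0\le\nu<2\Delta$. First,
\[
 \sum_k g_ks_k\Re z_k^2\le\sum_kg_ks_k^2=\Delta^2+E_*\le\Delta^2,
\]
so $\nu\ge2-2\Delta\ge0$. Next, Eqs.~\eqref{eq:z} and \eqref{eq:Delta} give
\begin{equation}
 \nu=2-g'r-g(1-r)-(2r-1)\,[g'r-g(1-r)]/\Delta^2 .
\end{equation}
In the even axial case this is $\frac54-\frac34(2r-1)^2/\Delta^2\le\frac54$. In the odd axial case, $(2r-1)(\frac74r-1)\ge-\frac1{224}$, so $\nu\le1+\frac29+\frac1{96}<\frac54$. In both cases $2\Delta\ge2\sqrt{3/7}>\frac54$.
\end{pf}

\subsection{Trajectories of the averaged chain}
\label{sec:chains}

Suppose that one connection approaches a pole with its transverse displacement $x$ along $\mathbf a$, and that the next leaves with $x$ along $\mathbf a'$. Let $\mathbf s$ and $\mathbf u$ be the corresponding stable and unstable eigenvectors. By Eq.~\eqref{eq:K2}, $K_2(\mathbf u+\mathbf s)$ is a positive multiple of $-\mathbf a\cdot\mathbf a'$. We call a two-sided chain of connections \emph{admissible} if $\mathbf a\cdot\mathbf a'<0$ at every pole.

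At one point of each connection, take canonical coordinates $(q^0,q)$, with momenta $(p^0,p)$, such that the section $q^0=0$ is transverse to the flow. Put
\begin{equation}
 \xi=(q+p)/\sqrt2,\qquad\eta=(q-p)/\sqrt2 .
\end{equation}
Within the section, the unstable manifold of the preceding pole and the stable manifold of the following pole are transverse Lagrangian manifolds, by Lemma~\ref{lem:conn}. We choose the coordinates so that they are tangent to $\eta=0$ and $\xi=0$ respectively. A \emph{step} is the motion from one section to the next. We write $T$ for its duration and use primes for its end point.

The next lemma is a version of the shadowing theorems of Refs.~\cite{TS,BM,BN}. We include a proof because we need the accompanying inequalities.

\begin{lemma}
\label{lem:shadow}
For small $\mu>0$, each admissible chain is followed by a trajectory with $K=E_*+\mu$ and $z_4=0$. The trajectory depends continuously on the chain, and converges to it uniformly as $\mu\to0$. A variation of any step is determined by $(\delta\eta,\delta\xi',\delta K)$, and satisfies
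\begin{align}
 \delta p'\cdot\delta q'-\delta p\cdot\delta q-\delta K\,\delta T
 &\ge\tfrac14\left(|\delta\eta|^2+|\delta\xi'|^2\right)+\delta K^2,
 \label{eq:convex}\\
 |\delta\xi|^2+|\delta\eta'|^2&\le\tfrac1{100}\left(|\delta\eta|^2+|\delta\xi'|^2\right)\quad\text{if }\delta K=0 .
 \label{eq:hyp}
\end{align}
\end{lemma}

\begin{pf}
We use Belitskii's theorem~\cite{Belitskii}. It states that a smooth flow is $C^1$ conjugate to its linear part near a hyperbolic equilibrium, provided that no eigenvalue has real part equal to the sum of the real parts of a stable and an unstable eigenvalue. At a pole every such sum is zero, so the theorem applies. We take the conjugacy tangent to the identity.

In the linearising coordinates, a trajectory that passes the pole in a time $\theta$ enters a fixed small box at $\varrho\mathbf u+\mathbf s$ and leaves at $\mathbf u+\varrho\mathbf s$. Here $\varrho=e^{-\gamma\theta}$, and the unstable and stable vectors $\mathbf u,\mathbf s$ have a fixed length. We restrict them to small neighbourhoods of the values belonging to the two connections.

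Evaluate $K$ at the midpoint $\sqrt\varrho\,(\mathbf u+\mathbf s)$. There, $K-E_*$ and its differential agree to leading order with $K_2$ and its differential. Hence
\begin{equation}
 K-E_*=\varrho\left[K_2(\mathbf u+\mathbf s)+o(1)\right]\qquad(\varrho\to0),
\end{equation}
and the error term has $o(1)$ derivatives with respect to $\mathbf u$, $\mathbf s$ and $\ln\varrho$. Admissibility makes $K_2(\mathbf u+\mathbf s)$ positive. The equation $K=E_*+\mu$ therefore determines $\varrho$ as a $C^1$ function of $(\mathbf u,\mathbf s,\mu)$, up to and including $\mu=0$. Moreover $\partial\theta/\partial\mu=-(1+o(1))/(\gamma\mu)$, and the derivatives of $\theta$ in $\mathbf u$ and $\mathbf s$ are bounded.

Extend the passage to the sections on either side, which takes a bounded time. At $\mu=0$ the starting points fill a piece of the stable manifold, so $\mathbf s\mapsto\eta$ is a local diffeomorphism. The same holds for $\mathbf u\mapsto\xi'$. The step can thus be written as
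\begin{equation}
 \xi=F(\eta,\xi',\mu),\qquad\eta'=G(\eta,\xi',\mu).
\end{equation}
The functions $F$ and $G$ are $C^1$ up to $\mu=0$. At the origin they vanish, as do their derivatives in $\eta$ and $\xi'$.

For a whole chain, these equations define a contraction on small sequences $(\xi_i,\eta_i)$ in the supremum norm. Its fixed point is $O(\mu)$, and depends continuously on the chain in the product topology. It has $z_4=0$ by uniqueness, since the construction can be repeated in that invariant subspace. Along the resulting trajectory,
\begin{align}
 |\delta\xi|+|\delta\eta'|&\le o(1)\left(|\delta\eta|+|\delta\xi'|\right)+O(1)|\delta K|,\\
 \delta T&=-\frac{1+o(1)}{\gamma\mu}\,\delta K+O\!\left(|\delta\eta|+|\delta\xi'|\right).
\end{align}
Since $2\,\delta p\cdot\delta q=|\delta\xi|^2-|\delta\eta|^2$, both inequalities follow for small $\mu$.
\end{pf}

\subsection{Itineraries with positive twist}
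\label{sec:twist}

We now return to all $M$ modes. The pairs among channels 1, 2 and 3 will be called \emph{occupied}, and the other pairs \emph{empty}. For an occupied pair, written $(b_k,b_{L-k})$ as before, we introduce canonical variables $(\vartheta_k,s_k)$ and $(\varphi_k,m_k)$ by
\begin{equation}
 b_k=\sqrt{\tfrac12(s_k+m_k)}\,e^{-i(\vartheta_k+\varphi_k)},\qquad
 b_{L-k}=\sqrt{\tfrac12(s_k-m_k)}\,e^{-i(\vartheta_k-\varphi_k)}.
 \label{eq:angles}
\end{equation}
For the unpaired mode we write $z_3=\sqrt{s_3}\,e^{-i\vartheta_3}$. We remove the global phase by setting $\vartheta_3=0$ and eliminating $s_3$. These coordinates are finitely many-valued, and along a trajectory we follow one branch by continuity. They are valid along any trajectory of Lemma~\ref{lem:shadow} that follows a diagonal connection, because each subspace $z_k=0$ is invariant.

The function $K$ is independent of the $\varphi_k$. It is even in each occupied $m_k$, and in each empty $z_k$ and $w_k$. Its linearised flow along such a trajectory therefore splits into three kinds of block:
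\begin{enumerate}
\item a core block, in the variables $(\vartheta_1,s_1,\vartheta_2,s_2)$;
\item two copies of the $z_4$ block for each empty pair, one for $z_k$ and one for $w_k$;
\item a block $\delta\dot\varphi_k=\kappa_k\,\delta m_k$, $\delta\dot m_k=0$ for each occupied pair.
\end{enumerate}
An occupied pair contributes $\sqrt{s_k^2-m_k^2}\,e^{-2i\vartheta_k}$ to $\Delta$. In the notation of Eq.~\eqref{eq:xy}, the \emph{twist} $\kappa_k$ is therefore
\begin{equation}
 \kappa_k=\frac{\partial^2K}{\partial m_k^2}=\frac{2\Delta(x_k^2-y_k^2)}{s_k^2}-\frac12 .
 \label{eq:kappa}
\end{equation}
It has no fixed sign, and we choose the itinerary to make its integral positive.

Let $n$ be odd. A \emph{run} for pair $k$ consists of a diagonal connection followed by $n$ axial connections on which channel $k$ is empty. Admissibility fixes the signs of the axial connections. The diagonal connection that opens the next run leaves its pole with two nonzero components of $x$. Admissibility fixes the sign of one of them. The other is $x_k$, and we give it \emph{the same sign as on the previous diagonal connection}.

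A \emph{word} contains one run for each occupied pair:
\begin{itemize}
\item For odd $M$, it is a run for pair 2 followed by a run for pair 1. All the poles belong to channel 3.
\item For even $M$, it consists of runs for pairs 2, 3 and 1, in that order. Their diagonal connections are based at channels 3, 1 and 2 respectively. The axial connections of each run pass back and forth between the poles of the other two channels. As $n$ is odd, each run ends where the next must begin.
\end{itemize}
We call this word $W_0$, and obtain $W_1$ by replacing $n$ by $n+2$ in the first run. Every two-sided sequence of $W_0$ and $W_1$ gives an admissible chain. We measure each word from the section on its first diagonal connection to the corresponding section of the next word.

\begin{lemma}
\label{lem:twist}
Fix a small $\mu>0$. If $n$ is large enough, then $\int\kappa_k\,dt\ge1$ over every word of every such sequence, for every occupied pair $k$.
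\end{lemma}

\begin{pf}
The constants below may depend on $\mu$, but not on $n$ or the sequence. Consider the run for pair $k$. Let $t_1$ be the time at which the trajectory passes a fixed point near the end of its diagonal connection. Let $t_2$ be the time at which it passes a fixed point near the start of the next diagonal connection. By Lemma~\ref{lem:conn} and continuity, we can choose these points and $\mu$ so that $A_k,B_k\ge\beta>0$ throughout $[t_1,t_2]$. Then
\begin{equation}
 \frac{d}{dt}(x_ky_k)=A_ky_k^2+B_kx_k^2\ge\beta s_k>0 .
 \label{eq:mono}
\end{equation}
Thus $x_k$ vanishes at most once in the interval, and it changes sign if it does. Its signs at $t_1$ and $t_2$ agree, so it does not vanish. Since $|x_ky_k|\le\frac12$, Eq.~\eqref{eq:mono} also gives $\int_{t_1}^{t_2}x_k^2\,dt\le1/\beta$.

Equations~\eqref{eq:xy} and \eqref{eq:kappa} give the exact identity
\begin{equation}
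 2\kappa_k+1=\frac{A_k}{x_k^2}+\frac{d}{dt}\left(\frac{y_k}{x_ks_k}\right).
\end{equation}
The boundary terms at $t_1$ and $t_2$ are bounded. The Cauchy-Schwarz inequality then yields
\begin{equation}
 \int_{t_1}^{t_2}(2\kappa_k+1)\,dt\ge\beta^2(t_2-t_1)^2-C .
\end{equation}

The rest of the word lies in steps that begin or end on a connection where $z_k\ne0$. These steps form a compact family, and $z_k$ cannot vanish on any of them. Hence $s_k$ is bounded below there, and $\kappa_k$ is bounded. Both $t_2-t_1$ and the duration of the word lie between constant multiples of $n$. The integral over the word is therefore at least $c_1n^2-c_2n$, with $c_1>0$.
\end{pf}

We now fix $\mu$ and $n$. They depend only on the parity of $M$, so the duration of a word is bounded by an absolute constant $T_*$.

\subsection{The open chain with five or more sites}
\label{sec:full}

We complete the proof of Theorem~\ref{th:main} in four stages. Constants may now depend on $M$, but not on $\eps$ or on the sequence of words.

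\subsubsection{The action of a word}

We choose the coordinates on the first diagonal connection of a word to respect the block structure. For the core variables we take flow-box coordinates, in which the core Hamiltonian is $E_*+p^0$. For $z_4$ we make a linear canonical change, and we apply the same change to each empty $z_k$ and $w_k$. From now on $q$ and $p$ collect all of these components. Together with $(\varphi,m)$ and $(q^0,p^0)$, they form a chart around an orbit of $\mathbb T$.

Write $X=(\varphi,q)$ and $Y=(m,p)$. The torus shifts $\varphi$, and rotates the empty components of $q$ and $p$ by the same orthogonal matrix. It preserves $Y\cdot dX$, and $H_2$ is independent of $p^0$.

Given a sequence of words, cut the trajectory of Lemma~\ref{lem:shadow} at the start of each word. Up to the global phase, a sign change of any $z_k$ is an element of $\mathbb T$. We may thus move every piece so that it starts in our chart. Piece $j$ starts at $\varphi=m=q^0=0$ and $(q,p)=(q_j^*,p_j^*)$, and has energy $E=E_*+\mu$. It lasts for a time $T_j$, and ends at the image under some $\Gamma_j\in\mathbb T$ of the starting point of piece $j+1$. The pieces form a compact family, and $\mathbb T$ fixes $q_j^*$ and $p_j^*$.

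Consider the trajectories of $K$ near piece $j$ that start on the section $q^0=0$ and return to it after a time $\tau$. Let $(X',Y')$ be the coordinates of the end point after $\Gamma_j^{-1}$ is applied. For variations about the piece, define
\begin{equation}
 \mathcal Q=\delta Y'\cdot\delta X'-\delta Y\cdot\delta X-\delta K\,\delta\tau .
\end{equation}
In the core and empty blocks, $\mathcal Q$ is the sum of the left side of Eq.~\eqref{eq:convex} over the steps of the word, since the intermediate terms cancel. The remaining blocks contribute $\sum_k\delta m_k^2\int\kappa_k\,dt$. By Lemmas~\ref{lem:shadow} and \ref{lem:twist}, $\mathcal Q$ is positive on every variation other than a constant shift of $\varphi$.

In particular, a variation with $\delta X=\delta X'=\delta\tau=0$ must vanish, so $(X,X',\tau)$ are coordinates on this family of trajectories. Their action $S_j(X,X',\tau)$ satisfies
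\begin{equation}
 dS_j=Y'\cdot dX'-Y\cdot dX-K\,d\tau .
 \label{eq:dS}
\end{equation}
It depends on the angles only through $v=\varphi'-\varphi$. Its Hessian is $\mathcal Q$, which is positive definite in $(q,q',v,\tau)$.

By Eq.~\eqref{eq:avg} and the implicit function theorem, the same boundary-value problem is solvable for $\Psi^\tau$. This holds for every $\varphi$, and for $(q,q',v,\tau)$ within a fixed distance of the reference values. The action $S_j^\eps$ obeys Eq.~\eqref{eq:dS}, with $K$ replaced by the Hamiltonian of $\Psi^\tau$ at the end point.

To define both actions we use the $\mathbb T$-invariant one-form given by $\sum s_k\,d\vartheta_k+\sum m_k\,d\varphi_k$ plus quadratic terms in the empty amplitudes. At the two ends we add the invariant function that converts it to $Y\cdot dX$. Each action is then an integral along a single trajectory. Consequently $S_j^\eps$ is periodic in $\varphi$ at fixed $v$, and $S^\eps_j=S_j+O(\eps)$.

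Finally we restore the fast rotation. The action for the full Hamiltonian is
\begin{equation}
 \mathcal A_j(X_j,X_{j+1},\tau_j)=S_j^\eps(X_j,X',\tau_j),\qquad
 X'=[\Omega(\tau_j/\eps)\Gamma_j]^{-1}X_{j+1}.
\end{equation}
Differentiating the rotation contributes $-H_2/\eps$ to the derivative in $\tau_j$. Hence
\begin{equation}
 d\mathcal A_j=Y_{j+1}\cdot dX_{j+1}-Y_j\cdot dX_j-H\,d\tau_j .
\end{equation}
At a stationary point of $\sum_j(\mathcal A_j+E\tau_j)$, every segment therefore has $H=E$, and the momenta $Y$ match at the junctions. Since $\partial H/\partial p^0>0$ in the chart, by Eq.~\eqref{eq:NF}, the values of $p^0$ match too. The segments then join into an exact trajectory of $H$.

\subsubsection{Minimisation}

Define
\[
 \mathcal L_j=\mathcal A_j+E\tau_j+p_j^*\cdot(q_j-q_j^*)-p_{j+1}^*\cdot(q_{j+1}-q_{j+1}^*)-C_j,
\]
where $C_j$ is the value of $S_j+E\tau$ on the reference piece. The added linear terms cancel between neighbouring $j$, so they do not change the stationarity conditions. Let $v_j$ be the value of $v$ on segment $j$, taken modulo $2\pi$, and put
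\begin{equation}
 d_j=|q_j-q_j^*|^2,\qquad D_j=d_j+d_{j+1}+|v_j|^2+(\tau_j-T_j)^2 .
\end{equation}
By the positivity of the Hessian, there are $\rho,c_3,C>0$ such that
\begin{equation}
 c_3D_j-C\eps\le\mathcal L_j\le CD_j+C\eps
 \label{eq:sandwich}
\end{equation}
whenever $|q_j-q^*_j|$, $|q_{j+1}-q^*_{j+1}|$, $|v_j|$ and $|\tau_j-T_j|$ are at most $\rho$.

Minimise $\sum_j\mathcal L_j$ over a long finite range of $j$, subject to these constraints. A minimiser exists by compactness. We show that the constraints are inactive away from the ends of the range.

Let $\ell=\lceil\eps^{-1/2}\rceil$, and take indices $i,i'$ with $\ell\le i'-i\le4\ell$. Form a competitor by keeping $X_i$, $X_{i'}$ and everything outside this window. Inside the window, set $q_j=q_j^*$ and $\tau_j=T_j$, and give all the $v_j$ one common value, chosen so that the angles arrive at $\varphi_{i'}$. Because the angles are defined modulo $2\pi$, this value can be taken to be $O(1/\ell)$, whatever the fast rotations are. The competitor satisfies the constraints for small $\eps$. Minimality and Eq.~\eqref{eq:sandwich} give
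\begin{equation}
 \sum_{j=i}^{i'-1}D_j\le C\left(d_i+d_{i'}+\ell^{-1}+\eps\ell\right).
 \label{eq:window}
\end{equation}

The right side is bounded. Hence every block of $\ell$ consecutive indices contains one with $d_j=O(1/\ell)$. Given any $j$ more than $2\ell$ from the ends, choose such indices $i$ and $i'$ on either side of it, at distances between $\ell$ and $2\ell$. A second use of Eq.~\eqref{eq:window} gives
\begin{equation}
 D_j=O(\eps^{1/2}).
\end{equation}
For small $\eps$, the minimiser is thus stationary at all these indices. We let the range grow and pass to a convergent subsequence.

For every two-sided sequence of words, this gives an exact trajectory with $H=E$. Modulo $\mathbb T$, it stays within $O(\eps^{1/4})$ of the successive reference pieces for all time. Let $\mathcal X$ be the closure of the union of these trajectories, with all global phases included.

\subsubsection{Entropy}

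In the quotient by $\mathbb T$, the connections form a finite oriented graph whose vertices are the poles. Mark an interior point on each edge. Choose $r_0$ so that the ball of radius $4r_0$ about each mark meets the graph only in an interior arc of that edge. This choice precedes those of $\mu$ and $\eps$. For small $\mu$ and $\eps$, each of our trajectories follows its edges in order, within a distance $r_0$. It passes within $r_0$ of the mark on each edge, and within $r_0$ of a pole between consecutive edges.

Suppose that two of the trajectories remain within $r_0$ of each other. Whenever one passes a mark, the other is on the same edge. Between two such times, both come close to a pole. The two trajectories must therefore traverse the same edges in the same order.

Different sequences of words give different sequences of edges. There are consequently at least $2^k$ trajectories that are mutually separated within a time $(k+1)(T_*+1)$. The entropy on $\mathcal X$ is at least $(\ln2)/(T_*+1)$ in the scaled time.

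\subsubsection{Lyapunov exponents}

Consider the Jacobian of $\Gamma_j^{-1}\Phi_K^{T_j}$ at the start of a reference piece. Order the variables as $(\delta\varphi,\delta q^0)$, $(\delta\xi,\delta\eta)$ and $(\delta m,\delta p^0)$. The Jacobian is block upper triangular, and its first and last diagonal blocks are identities. Summing Eq.~\eqref{eq:hyp} over the steps shows that the middle block obeys the same inequality. Therefore
\begin{equation}
 |\delta\eta|\le|\delta\xi|\quad\Longrightarrow\quad
 |\delta\xi'|\ge9|\delta\xi|,\qquad|\delta\eta'|\le|\delta\xi'|/9
\end{equation}
for that block.

Give the first group of variables a small weight in the norm, and the last group a large weight. This makes the off-diagonal blocks as small as we wish, uniformly over the pieces. Consider the cone in which $|\delta\xi|$ is at least as large as $|\delta\eta|$ and the weighted norms of the other two groups. It is mapped strictly into itself, and $|\delta\xi|$ grows by a factor of more than two.

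These properties survive a small change of the Jacobian, and they are unaffected by the action of $\mathbb T$. By Eq.~\eqref{eq:avg}, they hold along our exact trajectories for small $\eps$. The cone contains a subspace of dimension $\dim\xi$, and this is one more than twice the number of empty pairs. That is, $\dim\xi=M-4$ for odd $M$, and $\dim\xi=M-5$ for even $M$.

Over $k$ words, at least $\dim\xi$ singular values therefore exceed $2^k/C$. Partial words and the changes of coordinates alter only the constant $C$. The Jacobian on $\mathbb{CP}^{M-1}$ is a compression of that on $\mathbb C^M$, so the bound also holds for the $\sigma_i$. It extends to the closure $\mathcal X$ by continuity.

Multiplying the rates by $|\chi|N/(M+1)$ restores the original unit of time. This proves both parts of Theorem~\ref{th:main}, with $c=(\ln2)/[2(T_*+1)]$.

\section{Conclusions}

We have proved that an open Bose-Hubbard chain of five or more sites is chaotic at arbitrarily weak nonlinearity. At fixed length its entropy is of exact order $|\chi|N$, and it has a chaotic set whose leading FTLEs are bounded below in proportion to the interaction energy per atom. The mechanism needs three resonant channels, which first occur at $M=5$. The trimer and quatramer have only two, and their entropy is of smaller order. The odd states of a ring with $2(M+1)$ sites form an open chain, so the entropy bound also applies to every even ring of at least twelve sites.

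We have not estimated $\Lambda_M$, and we do not claim that $\mathcal X$ has positive volume. The results are therefore compatible with numerical thresholds for typical initial conditions, although they show that no such threshold can hold for all trajectories of these chains. It remains open whether the entropy of the trimer and quatramer is positive at every weak nonlinearity, and whether the factor $1/(M+1)$ can be removed from the entropy bound for longer chains.

\begin{thebibliography}{99}

\bibitem{Jaksch} D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 3108 (1998).

\bibitem{Kidd} R. A. Kidd, M. K. Olsen, and J. F. Corney, \emph{Finite-time Lyapunov exponents in chaotic Bose-Hubbard chains}, arXiv:1707.00393.

\bibitem{Nakerst} G. Nakerst and M. Haque, \emph{Chaos in the three-site Bose-Hubbard model -- classical vs quantum}, arXiv:2203.09953.

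\bibitem{Markovic} D. Markovi\'c and M. \v{C}ubrovi\'c, \emph{Chaos and anomalous transport in a semiclassical Bose-Hubbard chain}, arXiv:2308.14720.

\bibitem{Kolovsky} A. R. Kolovsky, \emph{Analysis of self-thermalization dynamics in the Bose-Hubbard model by using the pseudoclassical approach}, arXiv:2601.22553.

\bibitem{Rajat} Rajat and D. Cohen, \emph{Metastability, chaos, and spectrum tomography for Bose-Hubbard rings and chains}, arXiv:2603.23109.

\bibitem{Cassidy} A. C. Cassidy, D. Mason, V. Dunjko, and M. Olshanii, Phys. Rev. Lett. \textbf{102}, 025302 (2009).

\bibitem{Hennig} D. Hennig, H. Gabriel, M. F. J{\o}rgensen, P. L. Christiansen, and C. B. Clausen, Phys. Rev. E \textbf{51}, 2870 (1995).

\bibitem{Itin} A. P. Itin and P. Schmelcher, \emph{Semiclassical spectrum of small Bose-Hubbard chains: a normal form approach}, arXiv:1109.1304.

\bibitem{Goodman} R. H. Goodman, \emph{Bifurcations of relative periodic orbits in NLS/GP with a triple-well potential}, arXiv:1612.02041.

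\bibitem{Pistone} L. Pistone, S. Chibbaro, M. D. Bustamante, Y. V. Lvov, and M. Onorato, \emph{Universal route to thermalization in weakly-nonlinear one-dimensional chains}, arXiv:1812.08279.

\bibitem{Giuliani} F. Giuliani, M. Guardia, P. Martin, and S. Pasquali, \emph{Chaotic-like transfers of energy in Hamiltonian PDEs}, arXiv:2006.09309.

\bibitem{BK} D. Bernstein and A. Katok, Invent. Math. \textbf{88}, 225 (1987).

\bibitem{Aubry} S. Aubry and G. Abramovici, Physica D \textbf{43}, 199 (1990).

\bibitem{TS} D. V. Turaev and L. P. Shilnikov, Soviet Math. Dokl. \textbf{39}, 165 (1989).

\bibitem{BM} S. V. Bolotin and R. S. MacKay, Celest. Mech. Dyn. Astron. \textbf{77}, 49 (2000).

\bibitem{BN} S. Bolotin and P. Negrini, \emph{Shilnikov lemma for a nondegenerate critical manifold of a Hamiltonian system}, arXiv:1308.4604.

\bibitem{Ruelle} D. Ruelle, Bol. Soc. Bras. Mat. \textbf{9}, 83 (1978); P. Walters, \emph{An Introduction to Ergodic Theory} (Springer, New York, 1982).

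\bibitem{Yomdin} Y. Yomdin, Israel J. Math. \textbf{57}, 285 (1987); S. E. Newhouse, Ann. Math. \textbf{129}, 215 (1989).

\bibitem{Bowen} R. Bowen, Trans. Amer. Math. Soc. \textbf{153}, 401 (1971), Theorem 17.

\bibitem{Young} L.-S. Young, Topology \textbf{16}, 469 (1977).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Invent. Math. \textbf{181}, 39 (2010).

\bibitem{Belitskii} G. R. Belitskii, Funct. Anal. Appl. \textbf{7}, 268 (1973); Russian Math. Surveys \textbf{33}(1), 107 (1978).

\end{thebibliography}

\end{document}
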